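\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}

\title{Affine and smooth self-embeddings of\\ Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a Bedford--McMullen carpet with exponents $m>n$ which is not a product set. We show that a local diffeomorphism of class $C^r$, $r>\log m/\log n$, which maps $F$ into itself is locally affine on $F$, with linear part $\diag(\pm m^q,\pm n^q)$ for a rational $q$. No arithmetic condition on $m,n$ is needed. The smoothness threshold is sharp for every $n\geq3$, and $C^1$ suffices when the carpet has no empty rows. An invertible affine map has this form as soon as it takes a subset of $F$ of positive self-affine measure into $F$. We also determine exactly which carpets force the derivative of every $C^1$ self-embedding to have this form. These results extend theorems on similarities due to Algom--Hochman, Xiao, and Hu--Ruan--Xiao.
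\end{abstract}

\tableofcontents

\section{Introduction}

A set generated by an expanding map is mapped into itself by the inverse branches of that map, and one expects every sufficiently regular self-embedding to resemble these branches. In this paper we confirm this for Bedford--McMullen carpets, and find out how much regularity is needed.

The self-similar case is fairly well understood. Feng and Wang \cite{FW} showed that a similarity taking a homogeneous self-similar Cantor set in the line into itself has as its ratio a rational power of the defining ratio, assuming the open set condition. Elekes, Keleti and M\'ath\'e \cite{EKM} obtained a version of this for strongly separated self-similar sets in $\RR^d$, and proved that such a set meets a similar copy in positive measure only if the intersection has relative interior. Funar and Neretin \cite{FN} showed that $C^1$ diffeomorphisms preserving certain self-similar Cantor sets, or products of them, are locally affine on these sets.

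Now fix integers $m>n\geq 2$ and a non-empty $\Gamma\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$. Write
\[
M=\diag(m,n),\qquad \theta=\frac{\log m}{\log n}>1,\qquad \phi_\gamma(z)=M^{-1}(z+\gamma).
\]
The associated Bedford--McMullen carpet is the non-empty compact set $F=\bigcup_{\gamma\in\Gamma}\phi_\gamma(F)$. Its cylinders are the images of $F$ under compositions of the maps $\phi_\gamma$, $\gamma\in\Gamma$.

Algom and Hochman \cite{AH} proved that if $\theta$ is irrational and $F$ is not a product set, then a similarity taking $F$ into itself is an isometry with diagonal linear part. They treated general affine maps only for product sets. Xiao \cite{X} showed, for all $m>n$ and all carpets not contained in a line, that such a similarity preserves the pair of coordinate directions. Recently Hu, Ruan and Xiao \cite{HRX} obtained the conclusion of \cite{AH} for all $m>n$, assuming only that $F$ meets its image in a set of positive self-affine measure. For carpets which are not products, all of these theorems are about similarities, a class which does not even contain the maps $\phi_\gamma$.

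We consider arbitrary smooth maps. By a \emph{local diffeomorphism near $F$} we mean a $C^1$ map $g$ from a neighbourhood of $F$ to $\RR^2$ whose derivative is invertible at each point of $F$. It is a \emph{self-embedding} if $g(F)\subseteq F$; injectivity is not required. For non-integer $r$, the class $C^r$ is the usual H\"older class. Call a matrix \emph{standard} if it equals $\diag(\pm m^q,\pm n^q)$ for some $q\in\QQ$. Call an affine map \emph{admissible} if it has rational coefficients and standard linear part, and maps some cylinder onto a subset of $F$ with non-empty interior in $F$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a Bedford--McMullen carpet which is not a product set, and let $g$ be a self-embedding of $F$. Assume that either
\begin{enumerate}
\item[(i)] $g$ is $C^r$ for some $r>\theta$, or
\item[(ii)] the projection of $F$ to the $y$-axis is $[0,1]$.
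\end{enumerate}
Then each point of $F$ has a neighbourhood in $F$ on which $g=h$ and $Dg=Dh$ for an admissible affine map $h$. In particular, every affine self-embedding of $F$ is admissible.
\end{theorem}

A standard matrix is conformal only when $q=0$, so this contains the main theorem of \cite{AH}, without the assumption on $\theta$. If $F$ is connected then (ii) holds, and every $C^1$ self-embedding agrees on $F$ with a single affine map. For an admissible map the numbers $m^q,n^q$ are rational, so $q$ is an integer unless $m$ and $n$ are both $t$-th powers for some $t\geq2$. Fractional $q$ do occur, since $F$ is also a carpet with exponents $m^t,n^t$.

The hypotheses cannot be relaxed. Every product carpet has an affine self-embedding with linear part $\diag(1/m,1)$. If $n=2$ then (ii) is automatic. For every $m>n\geq3$ there is a non-product carpet with a self-embedding which is $C^r$ for all $r<\theta$ and is not affine on any cylinder. This example is given in Section \ref{sec:examples}, where the endpoint $r=\theta$ is also settled.

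It is enough for a set of positive measure to be mapped into $F$. A \emph{self-affine measure} on $F$ is the image of a Bernoulli measure on $\Gamma^\NN$ with positive weights.

\begin{theorem}\label{thm:measure}
Let $F$ be a Bedford--McMullen carpet which is not a product set, $\nu$ a self-affine measure on $F$, and $g$ a $C^r$ local diffeomorphism near $F$, with $r>\theta$. Then for $\nu$-a.e.\ $z\in F\cap g^{-1}F$ there is an admissible $h$ with $g(z)=h(z)$ and $Dg(z)=Dh$. In particular, an invertible affine map $g$ satisfies $\nu(F\cap g^{-1}F)>0$ if and only if it is admissible.
\end{theorem}

For non-product carpets this extends the restrictions of \cite{HRX} on the linear part from similarities to smooth maps. It also shows that $F$ meets an affine copy of itself in positive measure exactly when the intersection has interior in $F$, which was proved for translates and the uniform measure in \cite{EKM}. Product sets, which are covered in \cite{HRX}, are not studied here.

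Below the threshold $\theta$ local affinity can fail, but the derivative remains rigid apart from one explicit family of carpets. Write $F_y=\{x:(x,y)\in F\}$.

\begin{theorem}\label{thm:C1}
Let $F$ be a Bedford--McMullen carpet which is not a product set.
\begin{enumerate}
\item[(1)] If the non-empty slices $F_y$ are not all translates of one another, then the derivative of every $C^1$ self-embedding is standard and locally constant on $F$.
\item[(2)] Otherwise there is a self-embedding, of class $C^r$ for all $r<\theta$, whose derivative equals $\diag(1/m,1)$ throughout $F$.
\end{enumerate}
\end{theorem}

The proofs combine two ways of magnifying $g$. Magnification by a scalar produces tangent sets with a product structure, as in Bandt--K\"aenm\"aki \cite{BK} and \cite{AH}. By steering the \emph{image} into the smallest row of the carpet, we show that $g$ preserves the vertical direction. Enough smoothness then makes $g$ so flat in this direction that its magnifications by powers of $M$ are asymptotically diagonal affine maps. The possible limits form a discrete set, so these magnifications must eventually be affine themselves. The projection theorems used in \cite{AH} are not needed.

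Several ingredients have earlier sources. The isolation of embeddings by a density argument, and its use to produce interior points, follow \cite{EKM}. Choosing approximate squares of high density in order to prescribe a row is done in \cite{HRX}. That paper also shows, for carpets whose two projections are intervals, that a diagonal self-embedding has equal logarithmic contraction rates, which is a case of Proposition \ref{prop:diagonal} below. Related rigidity results, for quasisymmetric maps and for pairs of carpets with incommensurable exponents, appear in \cite{KOR} and \cite{A}.

\medskip
\textbf{Organization.} Section \ref{sec:prelim} fixes notation and collects basic estimates. Section \ref{sec:diagonal} describes the diagonal affine embeddings, and Section \ref{sec:tangent} uses tangent sets to control the vertical direction. Theorems \ref{thm:measure}, \ref{thm:main} and \ref{thm:C1} are proved in Sections \ref{sec:measure}, \ref{sec:main} and \ref{sec:C1}, respectively.

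\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Rows, columns and slices}

Let $[p]=\{0,\dots,p-1\}$. For a finite or infinite word $\omega$ over $[p]$ put $\pi_p(\omega)=\sum\omega_ip^{-i}$, and let $\sigma$ denote the shift. The deleted-digit set $D(\Lambda,p)=\pi_p(\Lambda^\NN)$ has Hausdorff dimension $\log|\Lambda|/\log p$. The coordinate projections are $P_1,P_2$. A \emph{copy} of a subset of $\RR$ is its image under an invertible affine map. For $Y\subseteq\RR^N$ we write
\[
\wh Y=Y+\ZZ^N .
\]

From now on $F$ is not a product set. Put $I=P_1\Gamma$, $J=P_2\Gamma$ and $K=P_2F=D(J,n)$, and note that $P_1F=D(I,m)$. The rows and columns of $\Gamma$ are $\Gamma_j=\{i:(i,j)\in\Gamma\}$ and $\Gamma^i=\{j:(i,j)\in\Gamma\}$. Since $\Gamma\neq I\times J$, we have $|I|,|J|\geq2$. Fix $j_0\in J$ minimizing $|\Gamma_j|$ and $i_0\in I$ minimizing $|\Gamma^i|$. Then
\[
|\Gamma_{j_0}|<|I|\leq m,\qquad |\Gamma^{i_0}|<|J|\leq n .
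\]

For $\eta\in J^\NN$ let $C_\eta=\pi_m(\prod_i\Gamma_{\eta_i})$, and write $C_j=D(\Gamma_j,m)$ for the set given by a constant sequence. The map $\eta\mapsto C_\eta$ is continuous in the Hausdorff metric, and $F_y$ is the union of the $C_\eta$ with $\pi_n\eta=y$. For $s\geq 0$, the set $m^sC_\eta$ is a union of integer translates of $C_{\sigma^s\eta}$.

Let $U_L$ be the open interval $\pi_n(j_0^L)+(0,n^{-L})$, where $j_0^L$ is the constant word of length $L$. It meets $K$, and every expansion of each of its points begins with $j_0^L$. Hence
\begin{equation}\label{eq:strip}
(x,y)\in\wh F,\quad y\in\wh{U_L}\qquad\Longrightarrow\qquad \dist(x,\wh{C_{j_0}})\leq m^{-L}.
\end{equation}
The analogous statement holds for the column $i_0$, with the coordinates exchanged.

\subsection{Measures and density points}

We treat carpets and deleted-digit sets together. Let $E\subseteq[0,1]^N$ be either $F$, with $N=2$, $B=M$, $\Lambda=\Gamma$, or a set $D(\Lambda,B)$ with $N=1$ and $|\Lambda|\geq2$. Put $\phi_\gamma(z)=B^{-1}(z+\gamma)$, and $\phi_w=\phi_{\gamma_1}\cdots\phi_{\gamma_l}$ for $w=\gamma_1\ldots\gamma_l\in\Lambda^l$. The level-$l$ cylinders of $\wh E$ are the integer translates of the sets $\phi_w(E)$, $w\in\Lambda^l$. They lie in distinct closed boxes of the grid $B^{-l}\ZZ^N$. The set $\wh E$ is closed, and $B\wh E\subseteq\wh E$. An \emph{address} of $z\in E$ is a sequence in $\Lambda^\NN$ whose prefixes $w_s$ satisfy $z\in\phi_{w_s}(E)$ for all $s$. Given a point and an address, $w_s$ will always denote the prefix of length $s$.

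The coordinate marginals of a self-affine measure $\nu$ on $E$ have no atoms, so almost every point has a unique address. In particular each cylinder meets the interior of its box, and so has non-empty interior in $\wh E$. A point of a Borel set $Z\subseteq E$ is a \emph{density point} if it has a unique address and $\nu(\phi_{w_s}^{-1}Z)\to1$. By the martingale theorem, $\nu$-a.e.\ point of $Z$ is a density point. At such a point, $E\cap\phi_{w_s}^{-1}Z$ is $o(1)$-dense in $E$, because $\nu$ has full support.

We write $\mu$ for the self-affine measure with equal weights, extended periodically to $\wh E$. An affine map is called \emph{diagonal} if its linear part is diagonal and invertible.

\begin{Lemma}\label{lem:mass}
Let $Z\subseteq\wh E$ be compact.
\begin{enumerate}
\item[(1)] $\mu(Z)>0$ if $Z$ is the image of $E$ under a diagonal affine map. The same holds if $N=1$ and $Z$ is a copy of $\pi_p(\prod_i\Lambda_i)$, where $\Lambda_i\subseteq[p]$ and $\log|\Lambda_i|/\log p\geq\dim E$ for all $i$.
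\item[(2)] If $\mu(Z)>0$ and $V$ is an open set meeting $E$, then $B^lZ$ meets $\wh V$ for some $l\geq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases of (1), the image on $Z$ of the uniform product measure on digits gives mass $O(|\Lambda|^{-l})$ to every level-$l$ box. So the level-$l$ cylinders meeting $Z$ number at least a constant multiple of $|\Lambda|^l$, and their union has $\mu$-measure bounded away from $0$. These unions decrease to $Z$. For (2), note that $V$ contains a cylinder, and that the address of almost every point contains every finite word.
\end{proof}

\subsection{Smooth functions on small cylinders}

Let $u$ be a real $C^1$ function near $F$, and let $z_0\in F$ be given with an address. Since $m>n$,
\begin{equation}\label{eq:vertical}
n^s\,u\phi_{w_s}(x,y)=\partial_yu(z_0)\,y+t_s+o(1)\qquad(s\to\infty).
\end{equation}
Here $t_s$ does not depend on $(x,y)$, and the error is uniform in $(x,y)\in[0,1]^2$, in $z_0$ and in the address. We say that $u$ is \emph{flat} at $z_0$ if, uniformly in $(x,y)\in[0,1]^2$,
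\begin{equation}\label{eq:flat}
m^s\,u\phi_{w_s}(x,y)=\partial_xu(z_0)\,x+t'_s+o(1).
\end{equation}
It is \emph{uniformly flat} if this holds uniformly over all $z_0\in F$ and all addresses.

\begin{Lemma}\label{lem:flat}
Let $Y\subseteq F$ be a Borel set and $\nu$ a self-affine measure.
\begin{enumerate}
\item[(1)] If $u=0$ on $Y$ and $z_0$ is a density point of $Y$, then $\partial_yu(z_0)=0$. If moreover $u$ is flat at $z_0$, then $\partial_xu(z_0)=0$.
\item[(2)] If $u$ is $C^r$ with $r>\theta$, and $\partial_yu=0$ on $Y$, then $u$ is flat at $\nu$-a.e.\ point of $Y$. If $Y=F$, it is uniformly flat.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The left sides of \eqref{eq:vertical} and \eqref{eq:flat} vanish on $o(1)$-dense subsets of $F$, and neither coordinate is constant on $F$.

(2) Apply (1) successively to $\partial_yu,\partial^2_yu,\ldots$. At a.e.\ $z_0=(x_0,y_0)\in Y$ we get $\partial_y^iu(z_0)=0$ for $1\leq i\leq\lfloor r\rfloor$. If $Y=F$, this holds at every $z_0$ by continuity. At such a point, Taylor's theorem gives
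\[
u(x_0,y)-u(z_0)=O(|y-y_0|^r),\qquad u(x,y)-u(x_0,y)=(\partial_xu(z_0)+o(1))(x-x_0)
\]
as $(x,y)\to z_0$, uniformly in $z_0$. On $\phi_{w_s}([0,1]^2)$ we have $|x-x_0|\leq m^{-s}$ and $|y-y_0|^r\leq n^{-rs}=o(m^{-s})$, and \eqref{eq:flat} follows.
\end{proof}

\section{Diagonal affine embeddings}\label{sec:diagonal}

In this section $E$ is either $F$ or a set $D(\Lambda,B)$ with $2\leq|\Lambda|<B$. Let $\cA(E)$ be the set of diagonal affine maps $h$ with $h(E)\subseteq\wh E$. If $h\in\cA(E)$ and $v,w\in\Lambda^l$, then $B^lh\phi_w$ and $\phi_v^{-1}h\phi_w$ belong to $\cA(E)$ and have the same linear part as $h$.

\subsection{Discreteness}

The next two lemmas are variants of the instability theorems of \cite{EKM}.

\begin{Lemma}\label{lem:translations}
There is an $\epsilon>0$ such that $E+v\not\subseteq\wh E$ whenever $0<|v|\leq\epsilon$.
\end{Lemma}

\begin{proof}
Otherwise there are non-zero $v_i\to0$ with $E+v_i\subseteq\wh E$, and we may assume $v_i/|v_i|\to e$. Choose a cylinder $\phi_w(E)\subseteq(0,1)^N$, at distance $2\delta$ from the boundary. Since $\wh E\cap(0,1)^N\subseteq E$, we can add $v_i$ repeatedly to a point of this cylinder and remain in $E$, as long as we stay in the open cube. In the limit,
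\[
\phi_w(E)+[0,\delta]e\subseteq E .
\]
If $N=1$ this is impossible, as $E$ contains no interval.

Let $E=F$ and $e=(e_1,e_2)$. Take $z\in F$ and a word $w'$ of length $l$ extending $w$. Applying $M^l$ to the segment $\phi_{w'}(z)+[0,\delta]e$ gives $z+[0,\delta]M^le\subseteq\wh F$. Let $l\to\infty$. If $e_1\neq0$, we find that $\wh F$ contains a horizontal ray from every point of $F$. If $e_1=0$, it contains a vertical ray from every point of $F$. Now pick $(i,j)\in(I\times J)\setminus\Gamma$. The open cell $R=M^{-1}((0,1)^2+(i,j))$ is disjoint from $\wh F$. But since $j\in J$ and $i\in I$, some horizontal line and some vertical line through $R$ meet $F$. So one of our rays meets $\wh R$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:isolation}
Let $Z\subseteq\wh E$ be compact with $\mu(Z)>0$. There is no sequence of diagonal affine maps $f_i\neq\mathrm{id}$ with $f_i\to\mathrm{id}$ and $f_i(Z)\subseteq\wh E$.
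\end{Lemma}

\begin{proof}
Suppose there is one. After translating by an integer vector and shrinking $Z$, assume $Z\subseteq E$. The fixed points of each $f_i$ form a $\mu$-null set, so $Z$ has a density point $z$ with $\Delta_i=f_i(z)-z\neq0$ for all $i$. Take $\epsilon$ from Lemma \ref{lem:translations}, and for large $i$ let $s_i$ be the largest integer with $|B^{s_i}\Delta_i|\leq\epsilon$. Then $s_i\to\infty$ and $|B^{s_i}\Delta_i|\geq\epsilon/\|B\|$.

Put $\psi_i=\phi_{w_{s_i}}$. The map $\psi_i^{-1}f_i\psi_i$ has the same linear part as $f_i$, and it displaces the point $\psi_i^{-1}z\in E$ by $B^{s_i}\Delta_i$. Along a subsequence it therefore converges to a translation by some $v$ with $0<|v|\leq\epsilon$. It maps the $o(1)$-dense subset $E\cap\psi_i^{-1}Z$ of $E$ into $\wh E$. Hence $E+v\subseteq\wh E$, contrary to Lemma \ref{lem:translations}.
\end{proof}

\begin{Corollary}\label{cor:finite}
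\begin{enumerate}
\item[(1)] Let $\cL$ be a compact set of invertible diagonal matrices. Up to integer translations, only finitely many $h\in\cA(E)$ have linear part in $\cL$.
\item[(2)] Let $C=D(\Delta,p)$ with $1\leq|\Delta|<p$, and let $Y$ be a copy of $\pi_p(\prod_i\Delta_i)$, where $\Delta_i\subseteq[p]$ and $|\Delta_i|\geq|\Delta|$. Then $\{t:Y+t\subseteq\wh C\}$ is finite modulo $1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If (1) fails, there are distinct $h_i\in\cA(E)$ converging to a diagonal map $h$, and $h\in\cA(E)$ since $\wh E$ is closed. By Lemma \ref{lem:mass}, the maps $h_ih^{-1}$ and the set $Z=h(E)$ contradict Lemma \ref{lem:isolation}. Part (2) is trivial if $|\Delta|=1$. Otherwise the set in question is closed and periodic, and each of its points $t$ is isolated, by the same two lemmas applied to $Z=Y+t$.
\end{proof}

\subsection{The form of a diagonal embedding}

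When $N=1$, the statement about the linear part in the next proposition is a case of the theorem of Feng and Wang \cite{FW}.

\begin{Proposition}\label{prop:diagonal}
Every $h\in\cA(E)$ has rational coefficients, and $h(E)$ contains a cylinder of $\wh E$. The linear part of $h$ is $\pm B^q$ with $q\in\QQ$ if $N=1$, and is standard if $E=F$.
\end{Proposition}

\begin{proof}
\emph{Rationality.} Let $z_\gamma\in\QQ^N$ be the fixed point of $\phi_\gamma$, $\gamma\in\Lambda$. By Corollary \ref{cor:finite}(1), the points $B^lh\phi_\gamma^l(z_\gamma)=B^lh(z_\gamma)$ take finitely many values modulo $\ZZ^N$. So $h(z_\gamma)\in\QQ^N$. Each coordinate takes at least two values on the points $z_\gamma$, so $h$ has rational coefficients.

\emph{Interior.} After an integer translation, $\mu(E\cap h(E))>0$. For $v\in\Lambda^l$,
\[
E\cap\phi_v^{-1}h(E)=\bigcup_{w\in\Lambda^l}E\cap\phi_v^{-1}h\phi_w(E).
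\]
By Corollary \ref{cor:finite}(1), only finitely many maps in $\cA(E)$ have the same linear part as $h$ and an image meeting $E$. So the compact set on the left takes finitely many values as $l$ and $v$ vary. Along the address of a density point of $E\cap h(E)$ it converges to $E$. Hence it equals $E$ for some $v$, that is, $\phi_v(E)\subseteq h(E)$.

\emph{The linear part.} It follows that $h$ maps some small cylinder into an open unit cube of the integer grid. So for some word $w$, an integer translate $f$ of $h\phi_w$ is a contraction with $f(E)\subseteq E$. It suffices to treat $f$.

Suppose first that $E=F$, and write the linear part of $f$ as $\diag(\pm m^{-q_1},\pm n^{-q_2})$ with real $q_1,q_2>0$. We claim that $q_1=q_2$. The argument does not use $m>n$, so by symmetry we may assume that $q_1>q_2$.

Fix $L$, and choose $x_0\in P_1F$ and $\delta>0$ with
\[
(x_0-2\delta,x_0+2\delta)\subseteq U':=\pi_m(i_0^L)+(0,m^{-L}).
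\]
For large $k$, the map $H=M^{\lfloor kq_2\rfloor}f^k\in\cA(F)$ has linear part $\diag(a,d)$ with $|a|<\delta$ and $1/n\leq|d|\leq1$. By Lemma \ref{lem:mass} there are $z\in F$ and $l$ such that the first coordinate of $M^lH(z)$ is within $\delta$ of $x_0+\ZZ$. Let $w_l$ be a prefix of an address of $z$. The set $M^lH\phi_{w_l}(F)\subseteq\wh F$ contains $M^lH(z)$ and has width less than $\delta$, so it lies over $\wh{U'}$. Its projection to the $y$-axis is a translate of $dK$. By the column version of \eqref{eq:strip}, this translate lies within $n^{-L}$ of $D(\Gamma^{i_0},n)+\ZZ$. Letting $L\to\infty$ and passing to a subsequence, we find a copy of $K$ in $D(\Gamma^{i_0},n)+\ZZ$. This is impossible, since $|\Gamma^{i_0}|<|J|$ makes the dimension of the latter set smaller than $\dim K$.

Thus, for either value of $N$, the linear part of $f$ is $B^{-q}$ up to signs, for a real $q>0$. The maps $B^{\lfloor kq\rfloor}f^k$ belong to $\cA(E)$ and their linear parts lie in a compact set of invertible matrices. By Corollary \ref{cor:finite}(1), the fractional parts of $kq$ take finitely many values, so $q\in\QQ$.
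\end{proof}

\begin{Corollary}\label{cor:admissible}
Let $h$ be affine and $M^lh\phi_w\in\cA(F)$ for some $w\in\Gamma^l$. If $h$ maps a subset of $\phi_w(F)$ of positive self-affine measure into $F$, then $h$ is admissible.
\end{Corollary}

\begin{proof}
The map $h$ is diagonal, so there is a $z\in\phi_w(F)$ such that $h(z)$ lies in $F$ and in the interior of a level-$l$ box. Inside this open box, $F$ and $M^{-l}\wh F$ coincide. Hence $h$ maps a small cylinder $\phi_{w'}(F)\subseteq\phi_w(F)$ containing $z$ into $F$. Now apply Proposition \ref{prop:diagonal} to $h\phi_{w'}$.
\end{proof}

\subsection{Approximate embeddings}

Let $(E,B,P)$ be either $(F,M,\mathrm{id})$ or, if $J\neq[n]$, the triple $(K,n,P_2)$. In both cases $P\phi_w=\phi_{Pw}P$. Fix a compact set $\cL$ of invertible diagonal $N\times N$ matrices, and let $\cH$ be the set of affine maps with linear part in $\cL$. Given $f:F\to\RR^N$ and $w\in\Gamma^l$, put $f_w=B^lf\phi_w$. Call $w$ \emph{$\epsilon$-good} if there is an $h\in\cH$ such that $\sup_F|f_w-hP|<\epsilon$ and $h(E)$ lies within $\epsilon$ of $\wh E$.

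\begin{Lemma}\label{lem:stability}
For small enough $\epsilon$, one can attach to each $\epsilon$-good word $w$ a map $h^w\in\cH$ with $B^{|w|}h^w\phi_{Pw}\in\cA(E)$, such that the following holds. If $z\in F$ has an address whose prefixes $w_s$ are $\epsilon$-good for all $s\geq l$, then $f(z)=h^{w_l}(Pz)$.
\end{Lemma}

\begin{proof}
By Corollary \ref{cor:finite}(1) there is a $\delta>0$ such that distinct maps in $\cH\cap\cA(E)$ differ by more than $\delta$ somewhere on $E$. The set $\cH$ is compact modulo integer translations. So if $\epsilon$ is small, then for each $\epsilon$-good $w$ we can choose $h_w\in\cH\cap\cA(E)$ with
\[
\sup_F|f_w-h_wP|<\delta/(2m).
\]
Put $h^w=B^{-|w|}h_w\phi_{Pw}^{-1}$. Suppose that $w$ and $w\gamma$ are both $\epsilon$-good. Then $f_{w\gamma}=Bf_w\phi_\gamma$ is within $\delta/2$ of both $Bh_w\phi_{P\gamma}P$ and $h_{w\gamma}P$. Hence $h_{w\gamma}=Bh_w\phi_{P\gamma}$, which means that $h^{w\gamma}=h^w$. For $z$ as in the statement and every $s\geq l$, we thus have
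\[
|f(z)-h^{w_l}(Pz)|=|f(z)-h^{w_s}(Pz)|\leq n^{-s}\delta .\qedhere
\]
\end{proof}

\section{Tangent sets and the vertical direction}\label{sec:tangent}

Let $g=(g_1,g_2)$ be a $C^1$ local diffeomorphism near $F$, let $\nu$ be a self-affine measure on $F$, and write
\[
Z=F\cap g^{-1}F,\qquad Dg=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Our goal is to show that $b=\partial_yg_1$ vanishes.

\subsection{Reaching the smallest row}

\begin{Lemma}\label{lem:tangent}
Let $z_0$ be a density point of $Z$. Suppose there are integers $k_s\geq s$ and a continuous $f:F\to\wh K$ with $\mu(f(F))>0$, such that along a subsequence
\[
n^{k_s}g_2\phi_{w_s}\to f\quad\text{modulo $1$, uniformly on $F$}.
\]
Then there are $\xi\in J^\NN$, $\lambda\in[1/n,1]$ and $t\in\RR^2$ such that
\begin{equation}\label{eq:tangent}
Dg(z_0)\,(C_\xi\times\lambda K)+t\ \subseteq\ \wh{C_{j_0}}\times\lambda\wh K .
\end{equation}
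\end{Lemma}

\begin{proof}
Fix $L$. By Lemma \ref{lem:mass}(2), $n^{l_0}f(F)$ meets the open set $\wh{U_L}$ for some $l_0\geq0$. So there is a word $v$ for which $n^{l_0}f\phi_v(F)$ is a compact subset of $\wh{U_L}$. Let $s\to\infty$ along the given subsequence, and put
\[
l=k_s+l_0,\qquad l'=\lceil\theta l\rceil,\qquad \lambda=m^ln^{-l'}\in[1/n,1].
\]
For large $s$, the set $n^lg_2\phi_{w_sv}(F)$ stays a fixed distance away from the complement of $\wh{U_L}$.

An \emph{approximate square} is a subset of $\Gamma^\NN$ obtained by fixing the first $l$ horizontal digits and the first $l'$ vertical digits. We use the same letter for such a set and for its image in $F$, which has diameter at most $2m^{-l}$. Consider the approximate squares containing a sequence that begins with $w_sv$. They consist of sequences beginning with $w_s$, because $l\geq s$. They are disjoint, and their total measure is at least $\nu(\phi_vF)\,\nu(\phi_{w_s}F)$. Since $z_0$ is a density point, in one of them, say $Q$, the conditional probability of $Z$ is $1-o(1)$. The function $n^lg_2$ varies by $O((n/m)^l)$ on $Q$, so $n^lg_2(Q)\subseteq\wh{U_L}$ for large $s$. For $z\in Q\cap Z$ we have $M^lg(z)\in\wh F$ and $m^lg_2(z)\in\lambda n^{l'}K$. Thus \eqref{eq:strip} gives
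\begin{equation}\label{eq:target}
\dist(m^lg_1(z),\wh{C_{j_0}})\leq m^{-L},\qquad m^lg_2(z)\in\lambda\wh K .
\end{equation}

Let $z_Q$ be the point whose expansions are the finite words defining $Q$. Let $\xi\in J^\NN$ begin with the vertical digits of $Q$ in positions $l+1,\dots,l'$. Fix $R\in\NN$, and note that $l'-l\geq R$ for large $s$. Prescribe horizontal digits in positions $l+1,\dots,l+R$, taken from the rows $\Gamma_{\xi_1},\dots,\Gamma_{\xi_R}$, and vertical digits from $J$ in positions $l'+1,\dots,l'+R$. This event has conditional probability at least $p_*^{2R}$ in $Q$, where $p_*$ is the smallest weight of $\nu$. So for large $s$ every such event meets $Z$. As $R$ is arbitrary, every point of $C_\xi\times\lambda K$ is within $o(1)$ of $m^l((Q\cap Z)-z_Q)$.

Finally, for $z\in Q$ we have
\[
m^lg(z)=m^lg(z_Q)+Dg(z_0)\,m^l(z-z_Q)+o(1).
\]
Together with \eqref{eq:target}, this shows that for large $s$ a translate of $Dg(z_0)(C_\xi\times\lambda K)$ lies within $2m^{-L}$ of $\wh{C_{j_0}}\times\lambda\wh K$. Reduce the translation modulo $\ZZ\times\lambda\ZZ$, and let $L\to\infty$ along a subsequence on which $\xi$, $\lambda$ and the translation converge.
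\end{proof}

\subsection{Vanishing of the off-diagonal entry}

\begin{Proposition}\label{prop:bd}
At every density point of $Z$ we have $bd=0$.
\end{Proposition}

\begin{proof}
Suppose that $bd\neq0$ at a density point $z_0$, and evaluate $a,b,c,d$ there. By \eqref{eq:vertical}, along a subsequence $n^sg_2\phi_{w_s}$ converges modulo $1$ to a function $dy+e$. These maps take $o(1)$-dense subsets of $F$ into $\wh K$, so $dK+e\subseteq\wh K$. This set has positive measure by Lemma \ref{lem:mass}, so \eqref{eq:tangent} holds. In coordinates,
\[
aC_\xi+b\lambda K+t_1\subseteq\wh{C_{j_0}},\qquad dK+\lambda^{-1}(cC_\xi+t_2)\subseteq\wh K .
\]
Recall that $|\Gamma_{\xi_i}|\geq|\Gamma_{j_0}|$ and $|\Gamma_{j_0}|<m$. If $a\neq0$, the first inclusion contradicts Corollary \ref{cor:finite}(2), since $K$ is bounded and infinite.

So $a=0$, and therefore $c\neq0$. The first inclusion now says that $\wh{C_{j_0}}$ contains a copy of $K$. Hence $J\neq[n]$ and $|\Gamma_{j_0}|\geq2$, so that $C_\xi$ is infinite. Then the second inclusion contradicts Corollary \ref{cor:finite}(2).
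\end{proof}

\begin{Proposition}\label{prop:b}
If $g$ is $C^r$ with $r>\theta$, then $b=0$ at $\nu$-a.e.\ point of $Z$.
\end{Proposition}

\begin{proof}
Otherwise, by Proposition \ref{prop:bd}, $d=\partial_yg_2$ vanishes on a subset of $Z$ of positive measure. By Lemma \ref{lem:flat}(2) there is a density point $z_0$ of $Z$ at which $d=0$ and $g_2$ is flat. Since $Dg(z_0)$ is invertible, $bc\neq0$ there.

The ratios $n^{\lceil\theta s\rceil}/m^s$ and $m^{\lceil s/\theta\rceil}/n^s$ lie in $[1,m]$. So by \eqref{eq:flat} and \eqref{eq:vertical}, along a subsequence and modulo $1$,
\[
n^{\lceil\theta s\rceil}g_2\phi_{w_s}(x,y)\to c'x+e,\qquad m^{\lceil s/\theta\rceil}g_1\phi_{w_s}(x,y)\to b'y+e',
\]
with $b',c'\neq0$. As in the previous proof, $c'P_1F+e\subseteq\wh K$ and $b'K+e'\subseteq\wh{P_1F}$. Thus $\dim K=\dim P_1F$, and by Lemma \ref{lem:mass} the set $c'P_1F+e$ has positive measure in $\wh K$. So Lemma \ref{lem:tangent} applies with $k_s=\lceil\theta s\rceil$. Since $b\neq0$, \eqref{eq:tangent} shows that $\wh{C_{j_0}}$ contains a copy of $K$. But $\dim C_{j_0}<\dim P_1F=\dim K$, a contradiction.
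\end{proof}

\section{Intersections: Proof of Theorem \ref{thm:measure}}\label{sec:measure}

Keep the notation of Section \ref{sec:tangent}. We use Lemma \ref{lem:stability} with $f=g$, $E=F$, and the compact set of invertible matrices
\[
\cL=\{\diag(a(z),d(z)):z\in F,\ b(z)=0\}.
\]
By Proposition \ref{prop:b} and Lemma \ref{lem:flat}(2), almost every $z_0\in Z$ is a density point at which $b=0$ and $g_1$ is flat. At such a point, \eqref{eq:vertical} and \eqref{eq:flat} give
\begin{equation}\label{eq:blowup}
M^sg\phi_{w_s}(x,y)=(a(z_0)x,\ d(z_0)y)+t_s+o(1)
\end{equation}
uniformly on $F$, with $t_s\in\RR^2$. The left side maps an $o(1)$-dense subset of $F$ into $\wh F$. So $w_s$ is $\epsilon$-good for all large $s$. By Lemma \ref{lem:stability}, $Z$ is covered up to a null set by the countably many sets
\[
Z_w=\{z\in Z\cap\phi_w(F):g(z)=h^w(z)\},\qquad w\text{ $\epsilon$-good}.
\]
If $\nu(Z_w)>0$, then $h^w$ is admissible by Corollary \ref{cor:admissible}.

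Let $u$ be a coordinate of $g-h^w$. It vanishes on $Z_w$. By Lemma \ref{lem:flat}, at almost every point of $Z_w$ we have $\partial_yu=0$, then $u$ is flat, and then $\partial_xu=0$. So $Dg=Dh^w$ a.e.\ on $Z_w$, which proves the first assertion.

If $g$ is affine and $\nu(Z)>0$, then $g$ has the same value and derivative as an admissible map at some point, and so equals it. Conversely, if $g$ is admissible then $Z$ contains a cylinder. \qed

\section{Self-embeddings: Proof of Theorem \ref{thm:main}}\label{sec:main}

If $g$ is a $C^1$ self-embedding, then $Z=F$, and the density points of $Z$ are dense in $F$. By Proposition \ref{prop:bd} and continuity,
\begin{equation}\label{eq:bd}
bd=0\quad\text{on }F .
\end{equation}
Compositions of self-embeddings are self-embeddings. In particular so is $g\phi_w$, and if $w$ is long, this map is a contraction on $[0,1]^2$ and has a fixed point in $F$.

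\subsection{Carpets without empty rows}

In case (ii) we need a substitute for Taylor's theorem.

\begin{Lemma}\label{lem:staircase}
Suppose that $J=[n]$. If $u$ is $C^1$ near $F$ and $\partial_yu=0$ on $F$, then $u$ is uniformly flat.
\end{Lemma}

\begin{proof}
For large $s$ consider the function
\[
H(x,y)=m^su\phi_{w_s}(x,y)-\partial_xu(z_0)\,x
\]
on $[0,1]^2$. It is $C^1$, and $\partial_yH=0$ on $F$. Also $\sup|\partial_xH|\to0$ as $s\to\infty$, uniformly in $z_0$ and its address. So it suffices to bound the oscillation of $H$ by a constant multiple of $\sup|\partial_xH|$.

Choose one digit of $\Gamma$ in each row. For each $k$, the words of length $k$ in these digits give $n^k$ level-$k$ boxes, one in each horizontal strip of height $n^{-k}$. Join the left sides of consecutive boxes by horizontal segments. This gives a path in $[0,1]^2$ from the bottom side to the top side. If two consecutive words first differ in position $i$, the segment joining them has length at most $m^{1-i}$, and there are fewer than $n^i$ such pairs. So the horizontal part of the path has length at most
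\[
\sum_{i\geq1}n^im^{1-i}=\frac{mn}{m-n}.
\]
The vertical part has length $1$ and lies within $2n^{-k}$ of $F$, so on it $\partial_yH\to0$ uniformly as $k\to\infty$. Every point of the square is joined to the path by a horizontal segment of length at most $1$. Integrating along these paths and letting $k\to\infty$, we find that the oscillation of $H$ is at most $\big(2+\frac{mn}{m-n}\big)\sup|\partial_xH|$.
\end{proof}

\subsection{Maps preserving the vertical direction}\label{sec:triangular}

We prove the theorem under the extra assumption that $b=0$ on $F$. By Lemma \ref{lem:flat}(2) in case (i), and by Lemma \ref{lem:staircase} in case (ii), $g_1$ is uniformly flat. So \eqref{eq:blowup} holds uniformly over all points and addresses, and its left side maps $F$ into $\wh F$. Hence there is an $l$ such that all words of length at least $l$ are $\epsilon$-good. By Lemma \ref{lem:stability} and Corollary \ref{cor:admissible}, for every $w\in\Gamma^l$ the map $h^w$ is admissible and $g=h^w$ on $\phi_w(F)$.

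Let $u$ be a coordinate of $(g-h^w)\phi_w$. It vanishes on $F$, so $\partial_yu=0$ on $F$ by Lemma \ref{lem:flat}(1) and continuity. Then $u$ is uniformly flat, and the same lemma gives $\partial_xu=0$ on $F$. Thus $Dg=Dh^w$ on $\phi_w(F)$.

If two level-$l$ cylinders share a point, their affine maps have the same value and derivative there, and so are equal. The level-$l$ cylinders containing a given point form a neighbourhood of it in $F$. This gives the conclusion of the theorem.

\subsection{Removing the extra assumption}

In case (i), $b=0$ on $F$ by Proposition \ref{prop:b} and continuity. In case (ii) the same follows from Section \ref{sec:triangular} and the next lemma, which completes the proof of Theorem \ref{thm:main}.

\begin{Lemma}\label{lem:reduction}
Suppose that every $C^1$ self-embedding with $b=0$ on $F$ has standard derivative throughout $F$. Then every $C^1$ self-embedding has $b=0$ on $F$.
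\end{Lemma}

\begin{proof}
Let $g$ have $b\neq0$ at some point, and hence on some cylinder. Replacing $g$ by a suitable $g\phi_w$, we may assume that $\|Dg\|<1$ on $[0,1]^2$ and $b\neq0$ on $F$. By \eqref{eq:bd}, $d=0$ on $F$, and so $c\neq0$ on $F$.

The lower right entry of $D(g^2)(z)$ is $c(g(z))\,b(z)\neq0$. By \eqref{eq:bd} applied to $g^2$, the upper right entry vanishes on $F$. So $D(g^2)$ is standard throughout $F$. At the fixed point of $g$ it equals
\[
\begin{pmatrix}a&b\\c&0\end{pmatrix}^2=\begin{pmatrix}a^2+bc&ab\\ac&bc\end{pmatrix}.
\]
Hence $a=0$ there, and this matrix is scalar. A scalar standard matrix has norm $1$, contradicting $\|Dg\|<1$.
\end{proof}

\section{Low regularity: Proof of Theorem \ref{thm:C1}}\label{sec:C1}

We begin with part (1), so assume that the non-empty slices are not all translates of one another. By Theorem \ref{thm:main} we may assume that $J\neq[n]$. By Lemma \ref{lem:reduction} it suffices to consider a $C^1$ self-embedding $g$ with $b=0$ on $F$. Then $ad\neq0$ on $F$.

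\subsection{Reduction to a statement about slices}

Apply Lemma \ref{lem:stability} with $f=g_2$, $E=K$ and $\cL=d(F)$. By \eqref{eq:vertical}, all long words are $\epsilon$-good. So on each cylinder of some level, $g_2$ agrees with an affine function of $y$. By Proposition \ref{prop:diagonal} this function has rational coefficients and slope in $\pm n^\QQ$, and by \eqref{eq:vertical} its slope is the value of $d$ on the cylinder.

Not all slices are single points, so $F$ contains two distinct points at the same height. The function $g_2$ takes equal values at their images under $\phi_w$, for all long $w$. Hence $c=0$ on $F$.

It remains to prove that $|a|=|d|^\theta$ on $F$. Then $Dg$ is standard, and it is locally constant because it is continuous and takes finitely many values on $F$.

Suppose that $|a|\neq|d|^\theta$ at some point. The ratio $|a|/|d|^\theta$ is unaffected by composition with $\phi_w$. So, replacing $g$ by a suitable $g\phi_w$, we may assume that $g$ is a contraction, that $|a|\neq|d|^\theta$ on $F$, and that $g_2(x,y)=dy+e$ on $F$ with rational constants $d,e$. The fixed point $z^*=(x^*,y^*)\in F$ then has $y^*\in\QQ$. Replacing $g$ by a power, we may further assume that $a(z^*)>0$ and $d=n^{-q}$, where $q\in\NN$ is a multiple of the eventual period of the base-$n$ expansion of $y^*$. Since $Dg(z^*)$ is diagonal, we still have
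\[
\alpha:=m^qa(z^*)\neq1 .
\]

\begin{Lemma}\label{lem:slices}
For every $k\geq1$ and $y\in K$ there is a $t\in\RR$ such that $\alpha^kC_\eta+t\subseteq\wh{C_\eta}$ for all $\eta\in J^\NN$ with $\pi_n\eta=y$.
\end{Lemma}

\begin{proof}
Let $w_s$ be the prefixes of an address of $z^*$, and put $G=M^{s+kq}g^k\phi_{w_s}$. Then $G(F)\subseteq\wh F$, and on $F$
\[
G_2(x,y)=y+n^s\pi_n(P_2w_s)+n^s(n^{kq}-1)y^* .
\]
For large $s$ the last two terms are integers. If $\pi_n\eta$ is not an $n$-adic rational, the slice of $\wh F$ at this height is $\wh{C_\eta}$, so
\[
G_1(C_\eta\times\{\pi_n\eta\})\subseteq\wh{C_\eta}.
\]
Such $\eta$ are dense in $J^\NN$, so by continuity the inclusion holds for all $\eta\in J^\NN$. As $s\to\infty$, $\partial_xG_1\to\alpha^k$ uniformly on $[0,1]^2$, and hence $G_1(x,y)=G_1(0,y)+\alpha^kx+o(1)$. Take for $t$ a limit point of $G_1(0,y)$ modulo $1$.
\end{proof}

\subsection{Analysis of rows and slices}

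\begin{Lemma}\label{lem:rows}
The rows $\Gamma_j$, $j\in J$, are translates of one another.
\end{Lemma}

\begin{proof}
We first show that the sets $\wh{C_\xi}$, $\xi\in J^\NN$, are translates of one another. Along a suitable sequence $k\to\infty$ we can write $\alpha^k=\beta m^{s}$, where $\beta\to1$ and $s\in\ZZ$. Since $\alpha\neq1$, either $s\to+\infty$ or $s\to-\infty$. Given $\xi,\xi'\in J^\NN$, apply Lemma \ref{lem:slices} to $\eta=\xi_1\ldots\xi_{|s|}\xi'$, which tends to $\xi$. If $s>0$, a translate of $\beta C_{\xi'}$ lies in $\wh{C_\eta}$. If $s<0$, a translate of $\beta C_\eta$ lies in $m^{|s|}\wh{C_\eta}\subseteq\wh{C_{\xi'}}$. Pass to the limit and recall that $\xi,\xi'$ are arbitrary. In either case, each of $\wh{C_\xi}$ and $\wh{C_{\xi'}}$ contains a translate of the other. A rotation of $\RR/\ZZ$ which maps a closed set into itself maps it onto itself, so the two sets are translates.

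Write $\Delta=\Gamma_{j_0}$ and $C=C_{j_0}$, and fix $j\in J$. Let $C^k=C_\xi$ for the sequence $\xi$ with $j$ in position $k$ and $j_0$ elsewhere. Then $\wh{C^k}=\wh C+t_k$ for some $t_k$. Since $C^k\to C$, translation by any limit point of $t_k$ modulo $1$ preserves $\wh C$. So along a subsequence we may assume that $t_k\to0$.

Choose $i\in[m]\setminus\Delta$ and let $W=(i+\frac12)/m+[0,1]$. For $k\geq2$, both $\wh C$ and $\wh{C^k}$ stay at distance at least $1/(2m)$ from the endpoints of $W$. Fix such a $k$ with $|t_k|<1/(2m)$. Then $\wh{C^k}\cap W=(\wh C\cap W)+t_k$. The first $k-1$ digit sets of $C$ and $C^k$ agree, so there is a finite non-empty $V\subseteq m\ZZ$ with
\[
m^k(\wh{C^k}\cap W)=V+\Gamma_j+C,\qquad m^k(\wh C\cap W)=V+\Delta+C .
\]
Comparing minima shows that $\ell=m^kt_k$ is an integer. A set $A\subseteq\ZZ$ is determined by $A+C$, because $C\subseteq[0,1]$ either is a single point or meets $(0,1)$. Therefore
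\[
V+\Gamma_j=V+(\Delta+\ell).
\]
On each side, every element has a unique representation as a sum. So the generating Laurent polynomials of the two sides factor, and cancelling the polynomial of $V$ gives $\Gamma_j=\Delta+\ell$.
\end{proof}

We can now finish the proof of part (1). Write $\Gamma_j=\Gamma_{j_0}+\ell_j$ and $C=C_{j_0}$. Then $C_\eta=C+\tau(\eta)$, where $\tau(\eta)=\sum_i\ell_{\eta_i}m^{-i}$. By Corollary \ref{cor:finite}(2), the set $T=\{t:\alpha C+t\subseteq\wh C\}$ is finite modulo $1$.

Suppose that $\pi_n\eta=\pi_n\eta'$. For $v\in J^s$ we also have $\pi_n(v\eta)=\pi_n(v\eta')$. Lemma \ref{lem:slices} with $k=1$ gives a $t$ such that both $t+(\alpha-1)\tau(v\eta)$ and $t+(\alpha-1)\tau(v\eta')$ lie in $T$. Hence
\[
(\alpha-1)\,m^{-s}\,(\tau(\eta)-\tau(\eta'))\in T-T\qquad\text{for all }s .
\]
As $0$ is isolated in $T-T$ and $\alpha\neq1$, this forces $\tau(\eta)=\tau(\eta')$. So every non-empty slice $F_y$ is a translate of $C$, contrary to our assumption. \qed

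\subsection{Part (2) and sharpness}\label{sec:examples}

We use the following case of Whitney's extension theorem \cite[Chapter VI, Theorem 4]{S}. Let $k$ be the integer with $k<\theta\leq k+1$. If a function $\tau$ on a compact set $K\subseteq\RR$ satisfies $|\tau(y)-\tau(y')|=O(|y-y'|^\theta)$, then it has a $C^k$ extension to $\RR$ whose derivatives of orders $1,\dots,k$ vanish on $K$, and whose $k$-th derivative is $(\theta-k)$-H\"older. In particular, the extension is $C^r$ for all $r<\theta$.

Suppose that $F_y=C+\tau(y)$ for all $y\in K$, where $\min C=0$. The point $\pi_n(j_0j_0\ldots)$ has a unique expansion, so $C=D(\Gamma_{j_0}-\min\Gamma_{j_0},m)$, and thus $C/m\subseteq C$. Each $C_\eta$ is a limit of slices at heights with a unique expansion, so it is a translate of $C$. Being contained in $F_{\pi_n\eta}$, it equals this slice. Hence
\[
\tau(\pi_n\eta)=\sum_i(\min\Gamma_{\eta_i})\,m^{-i}\qquad\text{for all }\eta\in J^\NN .
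\]
So $\tau$ varies by at most $m^{-l}$ on each level-$l$ cylinder of $K$. Two such cylinders either meet or are at least $n^{-l-1}$ apart. It follows that $|\tau(y)-\tau(y')|=O(|y-y'|^\theta)$. Extend $\tau$ as above and set
\begin{equation}\label{eq:example}
g(x,y)=\Big(\tau(y)+\frac{x-\tau(y)}{m},\ y\Big).
\end{equation}
Then $g(F)\subseteq F$ and $Dg=\diag(1/m,1)$ on $F$. This proves part (2). \qed

\medskip
We close with three remarks on sharpness.

\emph{The threshold in Theorem \ref{thm:main}.} Given $m>n\geq3$, let the non-empty rows be $\Gamma_0=\{0,1\}$ and $\Gamma_{n-1}=\{1,2\}$. This carpet is not a product. The map $\pi_n$ is injective on $J^\NN$, so all non-empty slices are translates of $D(\{0,1\},m)$. Suppose the map \eqref{eq:example} agreed with an affine map on a cylinder. Comparing points at the same height shows that the coefficient of $x$ in its first coordinate is $1/m$, and then $\tau$ is affine on a cylinder of $K$. This is impossible, since $\tau$ is injective on the perfect set $K$ and has derivative zero there.

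\emph{The endpoint.} If $\theta\notin\NN$, this example is of class $C^\theta$, so Theorem \ref{thm:main}(i) fails for $r=\theta$. If $\theta\in\NN$, then Theorems \ref{thm:main} and \ref{thm:measure} remain true for $r=\theta$. Indeed, the inequality $r>\theta$ entered only through Lemma \ref{lem:flat}(2), and for a $C^\theta$ function the Taylor remainder there is $o(|y-y_0|^\theta)$, which is enough.

\emph{Local affinity can fail in Theorem \ref{thm:C1}(1).} Let $m>n=5$, with non-empty rows $\Gamma_0=\{0\}$, $\Gamma_2=\{0,1\}$ and $\Gamma_4=\{1\}$. Some slices are points and others are infinite. Define $\psi$ on $K$ by $\psi(\pi_5\eta)=\sum_i(1-\eta_i/2)m^{-i}$, and extend it by Whitney's theorem. Then $F_{1-y}=F_y+\psi(y)$, so $(x,y)\mapsto(x+\psi(y),1-y)$ is a $C^1$ self-embedding. Its derivative on $F$ is $\diag(1,-1)$, but by the argument of the first remark it is not affine on any cylinder.

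\end{document}
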